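# Soliton–Kink Resolution and Self-Similar $P_sT_d$ Symmetry Breaking for an AB-KdV System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal Alice–Bob KdV (AB-KdV) system of Jia and Lou couples a field $A$ to its image $B$ under a shifted parity $P_s$ and a delayed time reversal $T_d$. We solve it for all real smooth data that tend rapidly to zero or to opposite constants, with no smallness or spectral assumption, and we determine the long-time behaviour uniformly on the line. Every solution resolves into solitons that carry kinks, at most one Airy step, and a continuous shelf $\Phi(x/t)$ that does not decay. All of these are given explicitly by the transmission coefficient and one further spectral function. The shelf is flat on pure soliton backgrounds. On every other background it is nontrivial for an open dense set of localized asymmetries, and the $L^2$ norm then grows at least like $t^{1/2}$.

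*Keywords:* AB-KdV system, $P_sT_d$ symmetry breaking, inverse scattering, soliton resolution, self-similar shelf

## 1. Introduction

In 2013 Ablowitz and Musslimani [1] found the integrable equation $iq_t=q_{xx}\pm2q^2q^*(-x,t)$, in which the field interacts with its mirror image. Lou [2] and Lou and Huang [3] placed it in a wide family of two-place models, the Alice–Bob (AB) systems. Their symmetric solutions come from the corresponding local equation. Their symmetry breaking solutions, for which Alice and Bob see different events, are harder to find.

Jia and Lou [4] studied the AB-KdV system
$$A_t+A_{xxx}+3(A+B)(3A_x+B_x)=0,\qquad B=A(-x+x_0,-t+t_0).\tag{1}$$
They constructed symmetry breaking solitons, cnoidal waves, singular and similarity solutions, and a Bäcklund transformation. For $x_0=t_0=0$ their soliton is
$$A=\tfrac12\kappa^2\operatorname{sech}^2\theta+c\tanh\theta,\qquad\theta=\kappa x-4\kappa^3t.\tag{2}$$
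Special solutions of related nonlocal systems have since been obtained by Darboux and bilinear methods and by reduction of coupled equations [5–7].

The closest general theory concerns a local equation. The derivative of $A-B$ satisfies a linear equation with a KdV coefficient, which was studied by Miller and Christiansen [8] and by Miller and Clarke [9]. When that coefficient is a pure $N$-soliton, Miller and Clarke solved the initial value problem and computed the scattering of the trapped waves. Backgrounds containing radiation, which are the typical ones, were not covered. For the KdV equation itself the long-time behaviour is well known [10–12], and the radiation decays.

This leaves three questions. What is the general solution of (1)? Does it split into waves of the form (2)? Does the asymmetry between $A$ and $B$ disappear along with the radiation?

We answer them for all rapidly decaying and kink-like data. Theorem 2 gives the general solution. Theorem 3, the main result, gives its long-time form uniformly in $x$. Besides waves of the form (2) and a possible Airy step, this form contains a term of order one that fills the radiation region. To our knowledge this term and the uniform description are new. Theorem 4 shows that the term is generically present. Each theorem is stated at the end of the derivation that proves it.

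Several ingredients are borrowed. The special solutions and the resolvent approach of Section 4 are those of [9]. The partial transmission coefficient, and the use of left and right scattering data on different parts of the spectrum, come from the steepest descent analysis [10, 12]. We replace steepest descent by weak limits in a Hardy space, which lets us treat all regions at once. Limit points are used in a related way by Remling [13] and Kotani [14], and Hardy spaces by Grudsky and Rybkin [15].

## 2. The AB-KdV System and Its Cauchy Problem

We set $x_0=t_0=0$. The general case follows on replacing $x,t$ by $x-x_0/2,\ t-t_0/2$. Let $\mathcal S$ be the Schwartz space. We prescribe real data
$$A(x,0)=A_0(x),\qquad A_0-c\tanh x\in\mathcal S,\quad c\in\mathbb R.\tag{3}$$
A real solution is called *admissible* if $A-c\tanh x\in C^\infty(\mathbb R_t;\mathcal S)$.

Reflecting (1) gives the same equation with $A$ and $B$ interchanged. Put $q=2(A+B)$ and $w=(A-B)/2$, so that $A=q/4+w$. Then (1) is equivalent to
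$$q_t+6qq_x+q_{xxx}=0,\qquad q(-x,-t)=q(x,t),\tag{4}$$
$$w_t+w_{xxx}+3qw_x=0,\qquad w(-x,-t)=-w(x,t).\tag{5}$$
The initial value $q_0$ is an even Schwartz function. The initial value $w_0$ is odd and tends to $\pm c$ at $\pm\infty$.

The KdV equation is globally well posed in $\mathcal S$ [16]. Its conservation laws bound $\|q(t)\|_{H^1}$, so $M=\sup_{x,t}|q|$ is finite.

The function $w-c\tanh x$ satisfies the linear equation in (5) with a Schwartz source. The usual energy estimates give a unique global solution in every Sobolev space $H^n$. Then $qw_x\in C(\mathbb R;\mathcal S)$, and Duhamel's formula for the Airy group shows that the solution stays in $\mathcal S$. The symmetries in (4) and (5) follow from uniqueness. Thus each datum (3) generates exactly one admissible solution.

## 3. The $P_sT_d$ Invariant Part of the Solution

### 3.1. Scattering data

Let $L=-\partial_x^2-q$, and let $\mathbb C_\pm$ be the upper and lower half-planes. Write
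$$\phi=2kx+8k^3t.$$
The Jost solutions of $Lf=k^2f$ are $f_\pm=e^{\pm ikx}m_\pm(x,t,k)$, with $m_\pm\to1$ as $x\to\pm\infty$. We often write just $m_\pm(k)$. We use the following standard facts [12, 17, 18].

**(a)** The functions $m_\pm$ are analytic in $\mathbb C_+$, smooth on its closure, and satisfy $m_\pm(-\bar k)=\overline{m_\pm(k)}$. For bounded $t$, $m_\pm=1+O(1/k)$ uniformly in $x$, and every derivative is bounded by a polynomial in $x$, uniformly in $k$. By (4), $m_-(x,t,k)=m_+(-x,-t,k)$.

**(b)** The operator $L$ has finitely many eigenvalues $-\kappa_j^2$, with $\kappa_1>\dots>\kappa_N>0$ and $N\ge0$. The transmission coefficient $T(k)=2ik/(f_-f_+'-f_-'f_+)$ does not depend on $t$. For $v\in[-\infty,\infty]$ define
$$\Sigma_v=\{k\in\mathbb R:v+12k^2<0\},$$
$$b_l(k)=\prod_{j\le l}\frac{k+i\kappa_j}{k-i\kappa_j},\qquad\delta_v(k)=\exp\left(\frac1{2\pi i}\int_{\Sigma_v}\frac{\log|T(\zeta)|^2}{\zeta-k}\,d\zeta\right).\tag{6}$$
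Then $T=b_NT_*$, where $T_*=\delta_{-\infty}$.

**(c)** Since $q_0$ is even, its left and right reflection coefficients are one function $R\in\mathcal S$. For real $k$,
$$Tm_-(k)=m_+(-k)+Re^{i\phi}m_+(k),\tag{7}$$
$$Tm_+(k)=m_-(-k)+Re^{-i\phi}m_-(k),\tag{8}$$
$$|T|^2+|R|^2=1,\qquad T\bar R+\bar TR=0.\tag{9}$$
The function $T$ is smooth up to the real axis and has no zeros, except possibly a simple zero at $k=0$, in which case $R(0)=-1$.

**(d)** The $j$-th eigenfunction at $t=0$ has parity $(-1)^{j-1}$. Hence
$$m_-(i\kappa_j)=(-1)^{j-1}e^{-2\theta_j}m_+(i\kappa_j),\qquad\theta_j=\kappa_jx-4\kappa_j^3t.\tag{10}$$

The numbers $T(0)$ and $R(0)$ are real, so (9) and (6) leave only two cases. In the *generic* case $T(0)=0$ and $R(0)=-1$. In the *resonant* case $R(0)=0$ and $T(0)=(-1)^N$.

On the real axis $\delta_v$ always means the boundary value from above. Since $\log|T|^2\le0$,
$$|\delta_v|\le1,\qquad|T_*/\delta_v|\le1\quad\text{in }\mathbb C_+.\tag{11}$$
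For real $k$, the product $\delta_v(k)\delta_v(-k)$ equals $|T|^2$ on $\Sigma_v$ and $1$ elsewhere.

For $v<0$ we put $k_0=\sqrt{-v/12}$, so that $\Sigma_v=(-k_0,k_0)$, and define the partial transmission coefficient
$$\tau_v=b_N\delta_v.$$
The quotient $\tau_v/T$ continues analytically across $\Sigma_v$, has no zeros, and equals $1$ at $k=0$.

### 3.2. Estimates uniform in space and time

In this subsection all constants are independent of $(x,t)$. Let $G(E)$ be the diagonal of the kernel of $(L-E)^{-1}$. Then
$$Tm_+m_-=-2ik\,G(k^2),\qquad G(E)=\int\frac{d\varrho(\lambda)}{\lambda-E}.$$
Here $\varrho$ is a positive measure on $[-M,\infty)$. On $\lambda=k^2>0$ it equals $(2\pi)^{-1}|T|^2(|m_+|^2+|m_-|^2)\,dk$.

From $L+M+1\ge-\partial_x^2+1$ we get $G(-M-1)\le1/2$. Therefore
$$\int_{\mathbb R}\frac{|Tm_\pm|^2}{1+k^2}\,dk\le C,\tag{12}$$
$$|Tm_+m_-|\le C/|k|\qquad(\arg k=\pi/4,\ |k|\le1).\tag{13}$$

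Iterate the resolvent identity twice, starting from the free kernel $e^{-\eta|x-y|}/(2\eta)$, and use $|q(y)-q(x)|\le C|x-y|^{1/2}$. This gives
$$(Tm_+m_-)(i\eta)=1+\frac{q(x,t)}{2\eta^2}+O(\eta^{-5/2}),\qquad\eta\to+\infty.\tag{14}$$

On the real axis $|k/(k+i)|\le C|T|$. So by (12) the functions
$$g_\pm=k(k+i)^{-2}m_\pm$$
are uniformly bounded in the Hardy space $H^2(\mathbb C_+)$. In particular, $m_\pm$ is uniformly bounded at each point of $\mathbb C_+$.

We also need an oscillation estimate. Let $\chi\in C_c^\infty(\mathbb R)$. Suppose that a real phase $\varphi$ satisfies $\varphi'\ge\epsilon\Lambda$ and $|\varphi''|\le C\Lambda$ on the support of $\chi$. Then for $g\in H^2(\mathbb C_+)$,
$$\left|\int\chi e^{i\varphi}g\,dk\right|\le C'\Lambda^{-1/2}\|g\|_2.\tag{15}$$
Indeed, write $g=\int_0^\infty\hat g(y)e^{iky}dy$. One integration by parts gives $\int\chi e^{i(\varphi+ky)}dk=O((\Lambda+y)^{-1})$, and the Cauchy–Schwarz inequality in $y$ gives (15).

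### 3.3. Long-time limits of the Jost functions

Define $\Theta_j=\theta_j+\Delta_j$, where
$$e^{2\Delta_j}=\frac1{T_*(i\kappa_j)}\prod_{l<j}\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\prod_{l>j}\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l}.\tag{16}$$
Call a sequence $(x_n,t_n)$ with $t_n\to+\infty$ *regular* if the limits
$$v=\lim\frac{x_n}{t_n},\qquad s=\lim\frac{x_n}{(3t_n)^{1/3}},\qquad z_j=\lim\tanh\Theta_j(x_n,t_n)$$
exist, the first two in $[-\infty,\infty]$. Every sequence with $t_n\to+\infty$ has a regular subsequence. The soliton speeds are distinct, so
$$(z_1,\dots,z_N)=(-1,\dots,-1,z_l,1,\dots,1)$$
for some $l$. If $v\le0$, all $z_j$ equal $-1$.

Fix a regular sequence. Pass to a subsequence along which $g_\pm$ converge weakly in $H^2$, and write the limits as $k(k+i)^{-2}\mu_\pm$. Then $m_\pm\to\mu_\pm$ locally uniformly in $\mathbb C_+$, and weakly in $L^2_{\rm loc}(\mathbb R\setminus\{0\})$. We identify $\mu_\pm$ in four steps.

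**Step 1: boundary relations.** We have $\partial_k\phi=2x+24k^2t$. Take $\Lambda=|x_n|+t_n$, and take $\chi$ supported away from $0$ and from the endpoints of $\Sigma_v$. Then (15) applies to $\phi$ outside $\Sigma_v$ and to $-\phi$ inside it. Thus
$$e^{i\phi}m_+\rightharpoonup0\ \text{ off }\Sigma_v,\qquad e^{-i\phi}m_-\rightharpoonup0\ \text{ on }\Sigma_v.\tag{17}$$
Passing to the limit in (7) and (8), we obtain almost everywhere
$$T\mu_-(k)=\mu_+(-k)\ \text{ off }\Sigma_v,\qquad T\mu_+(k)=\mu_-(-k)\ \text{ on }\Sigma_v.\tag{18}$$

**Step 2: a rational function.** Put
$$F(k)=\delta_v(k)\mu_+(k)\ \text{ in }\mathbb C_+,\qquad F(k)=\frac{T(-k)\mu_-(-k)}{\delta_v(-k)}\ \text{ in }\mathbb C_-.$$
By (18), the two boundary values of $F$ agree almost everywhere.

Let $Q=kF\prod_j(k+i\kappa_j)$. By (11), $Q/(k\pm i)^{N+2}\in H^2(\mathbb C_\pm)$. Morera's theorem shows that $Q$ is entire. The Hardy space bound gives
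$$|Q|\le C(1+|k|)^{N+2}|\operatorname{Im}k|^{-1/2},$$
and averaging over unit discs shows that $Q$ grows polynomially. So $Q$ is a polynomial. Its degree is at most $N+1$, because $Q/(k+i)^{N+2}\in L^2(\mathbb R)$. Hence $F$ is rational and finite at infinity, with at most simple poles at $0$ and $-i\kappa_j$.

**Step 3: normalization.** In $\mathbb C_+$ we have $Tm_+m_-\to F(k)F(-k)$. A pole of $F$ at $0$ would give this product a double pole, contrary to (13). From (14), $F(\infty)^2=1$.

For $\eta^2>M$ the decaying solution $f_+(\cdot,t,i\eta)$ has no zero, so $m_+(i\eta)>0$. Also $\delta_v(i\eta)>0$. Therefore $F(\infty)=1$, and there is a monic polynomial $\Pi$ of degree $N$ such that
$$\mu_+=\frac{\Pi(k)}{\delta_v\prod_j(k+i\kappa_j)},\qquad\mu_-=\frac{\delta_v}{T_*}\,\frac{(-1)^N\Pi(-k)}{\prod_j(k+i\kappa_j)}.\tag{19}$$

**Step 4: the zeros of $\Pi$.** If $z_j=1$, then $\theta_j\to+\infty$ and (10) gives $\mu_-(i\kappa_j)=0$. If $z_j=-1$, it gives $\mu_+(i\kappa_j)=0$. In both cases $\Pi(-i\kappa_jz_j)=0$.

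If $|z_l|<1$ for one index $l$, then $v=4\kappa_l^2$ and $\delta_v=1$. Write the remaining zero of $\Pi$ as $-i\kappa_lz$. Substituting (19) into (10) gives
$$1+z=e^{2\lim\Theta_l}(1-z),$$
so $z=z_l$. In every case, therefore, $\Pi=\prod_j(k+i\kappa_jz_j)$. The limits do not depend on the subsequence, so the whole regular sequence converges.

Two further limits follow. First, comparing (14) with the expansion of $F(i\eta)F(-i\eta)$ gives the limit of $q$. Second, (8) can be written as
$$e^{i\phi}Tm_+=\overline{e^{-i\phi}m_-}+Rm_-.$$
Together with (17) and the bound (12), this gives the weak limit of its left side. We have proved the following.

**Theorem 1** (Limit theorem for the Jost functions). *Along a regular sequence, the functions $g_\pm$ converge weakly in $H^2(\mathbb C_+)$, and the limits of $m_\pm$ are*
$$\mu_+=\frac{F(k)}{\delta_v(k)},\qquad\mu_-=\frac{\delta_v(k)F(-k)}{T(k)},\qquad F(k)=\prod_j\frac{k+i\kappa_jz_j}{k+i\kappa_j}.$$
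*In particular, $\mu_+=1/\tau_v$ and $\mu_-=\tau_v/T$ for $v<0$. Moreover, $q\to2\sum_j\kappa_j^2(1-z_j^2)$, and*
$$e^{i\phi}Tm_+\rightharpoonup\mathbf 1_{\Sigma_v}R\mu_-\quad\text{in }L^2\big(dk/(1+k^2)\big).\tag{20}$$

The statement about $q$ is the classical soliton resolution for KdV. What we need below are the limits on the real $k$-axis, for all regular sequences.

## 4. The General $P_sT_d$ Symmetry Breaking Solution

### 4.1. Conserved spectral functions

The functions $e^{\pm i\phi/2}m_\pm$ solve the Lax pair
$$\psi_{xx}=-(q+k^2)\psi,\qquad\psi_t=q_x\psi+(4k^2-2q)\psi_x.$$
Any solution of this pair satisfies $\psi_t+\psi_{xxx}+3q\psi_x=3k^2\psi_x$. Substitution then shows that both $e^{i\phi/2}\psi$ and $e^{-i\phi/2}\psi$ solve the differential equation in (5). Hence so do $m_\pm$ and $e^{\pm i\phi}m_\pm$.

If $\tilde w$ is a solution whose derivatives grow at most polynomially in $x$, then
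$$\frac d{dt}\int\tilde ww_x\,dx=\int(\tilde w_tw_x-\tilde w_xw_t)\,dx=\int(\tilde w_xw_{xxx}-\tilde w_{xxx}w_x)\,dx=0.$$
Therefore the functions
$$\alpha(k)=\int e^{-i\phi}m_-w_x\,dx\quad(k\in\mathbb R),\qquad\beta(k)=\int m_+w_x\,dx\quad(\operatorname{Im}k\ge0)\tag{21}$$
are independent of $t$ and can be computed from $A_0$. By (a) and integration by parts, $\alpha\in\mathcal S$. The function $\beta$ is analytic in $\mathbb C_+$ and smooth on its closure.

Since $w_0'$ is even, we also have $\beta=\int m_-w_x\,dx$. In particular $\alpha(0)=\beta(0)$. Integrating (8) against $w_x$ gives
$$R(k)\alpha(k)=T(k)\beta(k)-\beta(-k).\tag{22}$$
We set
$$d_0=T(0)\beta(0).\tag{23}$$
In the resonant case, (22) at $k=0$ reads $((-1)^N-1)\beta(0)=0$. So $d_0$ vanishes unless the background is resonant and $N$ is even.

### 4.2. Inversion

Fix $(x,t)$, and for $\operatorname{Im}k\ge0$ define
$$U(k)=T\left[m_+(x,k)\int_{-\infty}^xe^{2ik(x-y)}m_-(y,k)w_y\,dy+m_-(x,k)\int_x^\infty m_+(y,k)w_y\,dy\right].$$
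By (a), $U=c-w(x)+O(1/k)$ at infinity. At $k=i\kappa_j$ the two Jost solutions are proportional. Hence $U$ has the residue $r_j\beta(i\kappa_j)m_-(i\kappa_j)$ there, where $r_j=\operatorname{Res}_{i\kappa_j}T$.

Let $\sigma(y,k)$ solve $L\sigma=k^2\sigma$ with $\sigma=0$ and $\sigma_y=1$ at $y=x$. It is entire in $k$. By the definition of $T$,
$$2ik\,\sigma(y,k)=T\,[f_-(x)f_+(y)-f_+(x)f_-(y)].$$
Consequently, for real $k$,
$$U(k)-T\alpha e^{i\phi}m_+=V(k):=2ik\int_x^\infty e^{-ik(y-x)}\sigma(y,k)\,w_y\,dy.\tag{24}$$

The Volterra equation for $\sigma$ shows that $V/k$ is analytic in $\mathbb C_-$ and continuous on its closure. It also gives, uniformly for $y\ge x$ and $\operatorname{Im}k\le0$,
$$2ike^{-ik(y-x)}\sigma=1-e^{-2ik(y-x)}+O(1/k).$$
Thus $V=c-w(x)+O(1/k)$ at infinity.

Divide (24) by $k+i0$ and integrate over a large symmetric interval. Close the contour upwards for $U$ and downwards for $V$. In the limit,
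$$\int\frac{U\,dk}{k+i0}=2\pi i\sum_j\operatorname{Res}_{i\kappa_j}\frac Uk-\pi i(c-w),\qquad\int\frac{V\,dk}{k}=\pi i(c-w).$$
Subtracting these identities gives $w$.

**Theorem 2** (General solution of the AB-KdV system). *For every datum (3), system (1) has a unique admissible solution. It is $A=q/4+c+I+J$, where*
$$I=\frac1{2\pi i}\int_{\mathbb R}\frac{T\alpha\,e^{i\phi}m_+}{k+i0}\,dk,\qquad J=-\sum_{j=1}^N\frac{r_j\beta(i\kappa_j)}{i\kappa_j}\,m_-(x,t,i\kappa_j).\tag{25}$$

Here $q$ and $m_\pm$ are recovered from the scattering data by the usual Marchenko equation. When $R\equiv0$, the $x$-derivative of (25) is the expansion of Miller and Clarke [9].

## 5. Long-Time Behaviour of the Symmetry Breaking Solutions

We now take the limit of (25) along a regular sequence.

### 5.1. Kinks

By Theorem 1,
$$J\to-\sum_j\operatorname{Res}_{i\kappa_j}\frac{\beta(k)\delta_v(k)F(-k)}k.\tag{26}$$
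Define the levels $c_0=c$ and
$$c_l=c-2\sum_{j\le l}\beta(i\kappa_j)\prod_{p\le l,\ p\ne j}\frac{\kappa_j+\kappa_p}{\kappa_j-\kappa_p},\qquad d_l=\frac{c_{l-1}-c_l}2,\qquad1\le l\le N.\tag{27}$$
Equivalently, $c_l=c-\sum_j\operatorname{Res}_{i\kappa_j}(\beta b_l/k)$.

For $v\ge0$ we have $\delta_v=1$ and
$$F(-k)=\tfrac12(1+z_l)\,b_{l-1}(k)+\tfrac12(1-z_l)\,b_l(k).$$
It follows that
$$c+J\to c-\sum_{j=1}^Nd_j(1-z_j)\qquad(v\ge0).\tag{28}$$

### 5.2. The continuous spectrum

Let $K(s)=\int_s^\infty\operatorname{Ai}(y)\,dy$, so that $K(-\infty)=1$ and $K(+\infty)=0$. We claim that
$$I\to-d_0K(s)+\frac1{2\pi i}\int_{\Sigma_v}\frac{R\alpha\mu_-}{k-i0}\,dk.\tag{29}$$
The limit (20) is not enough by itself, because $\alpha/k$ need not be square integrable. We treat the two cases of Section 3.1 separately.

**Case 1 (generic).** Here $d_0=0$ and $\rho=T\alpha/k$ lies in $\mathcal S$. Choose $\psi\in C_c^\infty$ with $R(0)\psi(0)=\rho(0)$. Then $\rho=R\psi+T\chi$ with $\chi\in\mathcal S$. By (7),
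$$2\pi iI=\int\psi\,[Tm_-(k)-m_+(-k)]\,dk+\int\chi\,e^{i\phi}Tm_+\,dk.\tag{30}$$
The last integral converges by (20). The term containing $Tm_-$ converges by (12) and Theorem 1.

For the remaining term, write
$$\psi(-k)=-\psi(0)(k-i)^{-2}+k(k+i)^{-2}h(k),\qquad h\in L^2.$$
Cauchy's formula gives
$$\int\psi(k)m_+(-k)\,dk=-2\pi i\,\psi(0)\,\partial_km_+(i)+\int hg_+\,dk.$$
The right side passes to the limit. Reading the same identity backwards for $\mu_+$, we find that the limit is $\int\psi(k)\mu_+(-k+i0)\,dk$.

If $v\ge0$, then $T\mu_-(k)=F(-k)=\mu_+(-k)$ is regular on $\mathbb R$, and $\Sigma_v$ is empty. So $I\to0$, as claimed.

If $v<0$, then $T\mu_-(k)-\mu_+(-k)$ vanishes off $\Sigma_v$. On $\Sigma_v$, by (18) and (9), it equals
$$T\mu_--\mu_-/\bar T=R^2\mu_-/T.$$
Since $\mu_+=1/(T\mu_-)$ in $\mathbb C_+$, the singularity of this expression at $0$ is a simple pole. It comes from $\mu_+(-k+i0)$, so it is to be read as $1/(k-i0)$. The limit of (30) is therefore
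$$\int_{\Sigma_v}\left(\frac{R\psi}T+\chi\right)R\mu_-\,dk=\int_{\Sigma_v}\frac{R\alpha\mu_-}{k-i0}\,dk.$$
This is (29).

**Case 2 (resonant).** Now $|T|$ is bounded below on $\mathbb R$, and $R/k\in\mathcal S$. Put
$$\tilde m(k)=\frac{m_+(k)-m_+(0)}k\in H^2(\mathbb C_+).$$
At $k=0$, (7) gives $T(0)m_-(0)=m_+(0)$. Dividing (7) by $k$ gives
$$\frac{Tm_-(k)-m_+(0)}k+\tilde m(-k)=\frac Rk\,e^{i\phi}m_+(k).$$
The right side is uniformly bounded in $L^2$ by (12). The first term on the left lies in $H^2(\mathbb C_+)$ after its poles at $i\kappa_j$ are subtracted, and their residues are uniformly bounded. Projecting onto $H^2(\mathbb C_-)$ shows that $\|\tilde m\|_2\le C$ for all $(x,t)$.

It follows that $|m_+(i\eta)-m_+(0)|\le C\eta^{1/2}$. So $m_+(0)$ is uniformly bounded, and it converges to $\lim_{\eta\downarrow0}\mu_+(i\eta)$. For $v\le0$ this limit is $(-1)^N$.

Now split the integral as
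$$I=m_+(0)\,Y+\frac1{2\pi i}\int T\alpha\,e^{i\phi}\tilde m\,dk,\qquad Y=\frac1{2\pi i}\int\frac{T\alpha\,e^{i\phi}}{k+i0}\,dk.$$
The function $Y$ solves $Y_t+Y_{xxx}=0$ and vanishes at $x=+\infty$. Its initial derivative is a Schwartz function with integral $T(0)\alpha(0)=d_0$. Hence
$$Y=-\int Y_x(y,0)\,K\!\left(\frac{x-y}{(3t)^{1/3}}\right)dy\to-d_0K(s)$$
by dominated convergence. If $v>0$ then $K(s)=0$, and in all cases $(-1)^Nd_0=d_0$. Thus $m_+(0)Y\to-d_0K(s)$.

Finally, $e^{i\phi}\tilde m$ is bounded in $L^2$, so its weak limit can be found with test functions supported away from $0$ and the endpoints of $\Sigma_v$. Against such functions $e^{i\phi}\rightharpoonup0$. By (20), the weak limit is $\mathbf 1_{\Sigma_v}R\mu_-/(kT)$. This proves (29).

### 5.3. The shelf and the resolution theorem

Let $-\infty<v<0$, so that $s=-\infty$ and $\mu_-=\tau_v/T$. On $\Sigma_v$ we have $\tau_v(k)/T(k)=T(-k)/\tau_v(-k)$. So (22) gives
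$$R\alpha\mu_-=(\beta\tau_v)(k)-(\beta T/\tau_v)(-k).$$
Replace $k$ by $-k$ in the integral of the second term. In the first term, move the contour across $k=0$, using $\beta(0)\tau_v(0)=d_0$. The result is
$$\frac1{2\pi i}\int_{\Sigma_v}\frac{R\alpha\mu_-}{k-i0}\,dk=d_0+\frac1{2\pi i}\int_{\Sigma_v}\beta\left(\tau_v+\frac T{\tau_v}\right)\frac{dk}{k+i0}.$$
The term $d_0$ cancels the first term of (29).

Let $\gamma_v$ be an arc in $\mathbb C_+$ from $-k_0$ to $k_0$ that passes above all the points $i\kappa_j$. By (11), the integrand is bounded near $\pm k_0$. Raising the contour to $\gamma_v$ absorbs exactly the residues in (26). Hence $w=c+I+J$ tends to
$$\boxed{\ \Phi(v)=c+\frac1{2\pi i}\int_{\gamma_v}\beta(k)\left[\tau_v(k)+\frac{T(k)}{\tau_v(k)}\right]\frac{dk}k\ }\tag{31}$$

For $v=-\infty$, formulas (26) and (29) show that the limit of $w$ is the same along all regular sequences. We may let $x_n\to-\infty$ so fast that $w(x_n,t_n)\to-c$. This limit is therefore $-c$, and we set $\Phi(-\infty)=-c$.

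Define
$$\Psi(v)=\Phi(v)-c_N+d_0\quad(v<0),\qquad\Psi(v)=0\quad(v\ge0).\tag{32}$$
Since $c_N=c-2\sum_{j\ge1}d_j$, we have shown that along every regular sequence
$$w\to c-\sum_{j=1}^Nd_j(1-z_j)-d_0K(s)+\Psi(v).\tag{33}$$

Next we show that $\Psi$ is continuous on $[-\infty,\infty]$. Let finite numbers $v_n<0$ tend to $v\in[-\infty,0]$. Choose $t_n\ge n$ so large that
$$|w(v_nt_n,t_n)-\Phi(v_n)|<1/n,\qquad|v_n|\,t_n^{2/3}>n.$$
The sequence $(v_nt_n,t_n)$ is regular, with $s=-\infty$ and all $z_j=-1$. So (33) gives $\Psi(v_n)\to\Psi(v)$.

By (33), Theorem 1 and this continuity, the error term in (34) below tends to zero along every regular sequence. Every sequence with $t_n\to+\infty$ has a regular subsequence, so the convergence is uniform in $x$.

**Theorem 3** (Resolution theorem for the AB-KdV system). *Let $A$ be the admissible solution of (1) with any datum (3). As $t\to+\infty$, uniformly for $x\in\mathbb R$,*
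$$\begin{aligned}A(x,t)={}&c+\sum_{j=1}^N\left[\frac{\kappa_j^2}2\operatorname{sech}^2\Theta_j+d_j(\tanh\Theta_j-1)\right]\\&-d_0\int_{x/(3t)^{1/3}}^\infty\operatorname{Ai}(y)\,dy+\Psi(x/t)+o(1).\end{aligned}\tag{34}$$
*Here $\Theta_j=\kappa_jx-4\kappa_j^3t+\Delta_j$, the constants are given by (16), (23) and (27), and $\Psi$ is the continuous function (32). In particular, for every $v<0$,*
$$A(vt,t)\to\Phi(v),\qquad B(vt,t)\to-\Phi(v),$$
*with $\Phi$ given by (31). The Airy step is absent unless the background is resonant and $N$ is even.*

The expansion of $B=q/4-w$ is (34) with the signs of $c$, $d_0,\dots,d_N$ and $\Psi$ reversed. It also describes $A$ as $t\to-\infty$. Consequently every admissible solution is bounded on $\mathbb R^2$.

If $R\equiv0$, then $\delta_v=1$ and the integral in (29) vanishes, so $\Psi\equiv0$.

**Example 1.** Let $q_0=2\kappa^2\operatorname{sech}^2\kappa x$, with any $w_0$ allowed by (3). Then $R=0$, $N=1$ and $d_0=\Delta_1=0$. Also $m_+(x,0,i\kappa)=(1+\tanh\kappa x)/2$, so $d_1=\beta(i\kappa)=c$. Thus the Jia–Lou soliton (2) attracts, uniformly in $x$, all of its odd Schwartz perturbations, however large.

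**Example 2.** Let $q_0=6\operatorname{sech}^2x$, so that $R=0$, $\kappa_1=2$ and $\kappa_2=1$. Take $c=0$ and put $\omega=\int w_0'\operatorname{sech}^2x\,dx$. Then
$$m_+(x,0,k)=\frac{k^2+3ik\tanh x-2+3\operatorname{sech}^2x}{(k+i)(k+2i)},\qquad\beta=\frac{3\omega}{(k+i)(k+2i)}.$$
Hence $c_1=\omega/2$ and $c_2=d_0=-3\omega/2$. A localized asymmetry produces a plateau of height $\omega/2$ on $4t<x<16t$ and one of height $-3\omega/2$ on $0<x<4t$. The Airy step then returns the field to zero.

**Example 3.** Change the height of the soliton (2) by taking
$$A_0=\tfrac14p(p+1)\operatorname{sech}^2x+c\tanh x,\qquad p>0.$$
Then $w_0'=aq_0$ with $a=c/(p(p+1))$. Integrating the differential equation for $m_+$ over the line gives $\beta=2iak(1/T-1)$, and so $d_j=2a\kappa_j$ for $j\ge1$.

The integral in (31) becomes
$$\frac a\pi\int_{\gamma_v}\left[\left(\frac{\tau_v}T-\frac T{\tau_v}\right)+\left(\frac1{\tau_v}-\tau_v\right)\right]dk.$$
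The first bracket is odd and analytic across $\Sigma_v$, so it contributes zero. The second is odd and analytic near infinity, so its integral is $-\pi i$ times its coefficient of $1/k$. This gives
$$\Phi(v)=c-4a\sum_j\kappa_j-\frac a\pi\int_{-k_0}^{k_0}\log|T|^2dk.$$
Inserting the known value of $|T|$ for this potential and using $\Phi(-\infty)=-c$, we find
$$\Phi(v)=-c-\frac{2a}\pi\int_{\sqrt{-v/12}}^\infty\log\left(1+\frac{\sin^2\pi p}{\sinh^2\pi k}\right)dk.$$
For $c\ne0$ the shelf is flat exactly when $p$ is an integer.

## 6. Persistence of the Symmetry Breaking

We now show that the shelf also arises from localized data. Fix an even $q_0\in\mathcal S$ with $R\not\equiv0$. By (21) and (31), each value $\Phi(v)$ is a continuous linear functional of $w_0'$. So the odd $w_0\in\mathcal S$ with $\Phi\equiv0$ form a closed subspace.

Suppose that this subspace contained every odd Schwartz function. By linearity, $\Phi/c$ would then be the same function for all odd data with $c\ne0$.

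To test this, take $k=i\eta$ with $\eta^2>M$ and $T(k)\ne1$, and let
$$w=m_+(x,t,k)-m_-(x,t,k).$$
This function is real and satisfies both parts of (5). It is admissible, because
$$\partial_xm_+=\int_x^\infty e^{-2\eta(y-x)}qm_+\,dy$$
is a Schwartz function. Its boundary value and, by Theorem 1, its shelf are
$$c=1-\frac1{T(k)},\qquad\Phi(v)=\frac1{\tau_v(k)}-\frac{\tau_v(k)}{T(k)}.$$

From (6),
$$\partial_{k_0}\log\tau_v(k)=\frac{\log|T(k_0)|^2}{\pi i}\,\frac k{k_0^2-k^2}.$$
Choose $k_0>0$ with $R(k_0)\ne0$. The independence of $\partial_{k_0}\Phi/c$ from $k$ means that
$$k\left(\tau_v+\frac T{\tau_v}\right)=C\,(k_0^2-k^2)(T-1)$$
for a constant $C$. By analytic continuation this holds throughout $\mathbb C_+$.

Letting $k\to k_0$ gives $\tau_v^2\to-T(k_0)$. But near $k_0$, $\tau_v$ is the product of a continuous nonvanishing function and
$$(k-k_0)^{i\nu},\qquad\nu=-\frac1{2\pi}\log|T(k_0)|^2>0.$$
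So $\tau_v^2$ has no limit along the vertical line through $k_0$. This contradiction shows that the subspace is proper.

A proper closed subspace has an open dense complement. Combining this with Theorem 3 and Fatou's lemma in the variable $v=x/t$, we obtain the following.

**Theorem 4** (Persistence theorem for the symmetry breaking). *Let $q_0\in\mathcal S$ be real, even and not reflectionless. For all $w_0$ in an open dense subset of the real odd Schwartz functions, the solution with $A_0=q_0/4+w_0$ has $\Phi\not\equiv0$. For these data*
$$\liminf_{t\to+\infty}\ \sup_x|A-B|\ge2\sup_{v<0}|\Phi(v)|>0,$$
$$\liminf_{t\to+\infty}\frac1t\int_{\mathbb R}A^2\,dx\ge\int_{-\infty}^0\Phi(v)^2\,dv>0.$$

## 7. Summary and Discussion

We have solved the AB-KdV system (1) for all data of the form (3) and found its long-time behaviour on the whole line. The symmetry breaking soliton of Jia and Lou is the general form of each outgoing solitary wave, up to an additive constant and a phase shift. Its kink amplitude is fixed by the values $\beta(i\kappa_j)$.

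These waves do not exhaust the solution. The KdV radiation decays, but it leaves behind the shelf (31), on which Alice and Bob see opposite values. Generically, even a small localized asymmetry spreads over a region of length proportional to $t$ without losing its height.

The method gives no rate for the error in (34). It also does not cover the periodic and singular backgrounds of [4]. We do not know whether the kink amplitudes and the shelf determine $w_0$ when $R$ is nonzero almost everywhere.
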